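\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{dfnz}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Id}{\mathrm{Id}}

\title[Positively curved steady Einstein solitons]{A short proof of the classification of positively curved steady Einstein solitons in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catino and Mazzieri showed that, for $\rho<0$ or $\rho\geq 1/2$, the equation
$$
\Ric+\nabla^2 f\,=\,\rho R\,g
$$
has exactly one complete three--dimensional solution with positive sectional curvature, up to scaling. We give a short, self--contained proof. Rotational symmetry is read off from the Jacobi equation, whose coefficients become scalar once the soliton equation is inserted. Existence and uniqueness then follow, for all these $\rho$ at once, from one first--order equation with monotone right hand side. A supplementary argument covers the range $0<\rho<1/4$, which Catino and Mazzieri left open.
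\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The Ricci flow and the gradient flow of the total scalar curvature are the cases $\rho=0$ and $\rho=1/2$ of the family
$$
\partial_t g\,=\,-2\,(\Ric-\rho R\,g)\,,
$$
which goes back to Bourguignon~\cite{bou}. The study of its self--similar solutions for $\rho\neq0$ was begun by Catino and Mazzieri~\cite{CM}, to whom the following terminology is due. All manifolds in this paper are connected.

\begin{dfnz}
Fix $\rho\neq0$. A {\em gradient $\rho$--Einstein soliton} is a Riemannian manifold $(M^n,g)$, $n\geq3$, together with a smooth function $f$, the {\em potential}, such that
\begin{equation}\label{sol}
\Ric+\nabla^2f\,=\,(\rho R+\lambda)\,g
\end{equation}
for a constant $\lambda$. It is {\em steady} if $\lambda=0$, and {\em rectifiable} if $|\nabla f|$ is locally constant on the regular part of each level set of $f$.
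\end{dfnz}

Our purpose is to give a simple proof of the main result of~\cite{CM}, which is Theorem~1.3 there and is restated, with the completeness assumption made explicit, as Corollary~4.4.

\begin{teo}[Catino--Mazzieri]\label{main}
Let $\rho<0$ or $\rho\geq1/2$. There is a complete three--dimensional gradient steady $\rho$--Einstein soliton with positive sectional curvature, and any two such solitons are homothetic. It is rotationally symmetric, and for $\rho=1/2$ it is asymptotic to a round cylinder.
\end{teo}

The solution for $\rho=1/2$ is known as Einstein's cigar. The proof in~\cite{CM} has three parts. Rectifiability is derived from a computation with the second derivatives of $R$; a shorter version is in~\cite{CMM}. Next, $f$ is seen to be strictly convex or concave, a critical point is found by means of a result of Bishop--O'Neill and the Cheeger--Gromoll splitting theorem, and the level sets are shown to have constant mean and Gauss curvature. Finally, the symmetric solution is obtained from a planar system as a limit of approximating trajectories, with different barriers in different ranges of $\rho$. Related symmetry theorems have since been proved using the Cao--Chen tensor, for rectifiable Ricci solitons~\cite{mae}, and using the Bach tensor~\cite{ABR}.

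We keep from~\cite{CM} the division into three parts and the idea of combining rectifiability with convexity. For the first part we claim no novelty: it suffices to differentiate an identity known for Ricci almost solitons. The simplification lies in the other two, and comes from two observations.

\begin{itemize}
\item Along the geodesics issuing from the critical point, the normal Jacobi fields vanishing at that point solve a regular linear equation $Y''-f'Y'+\varphi Y=0$ with {\em scalar}, radial coefficients. This gives the warped product form at once. No splitting theorem, conformal tensor or intrinsic geometry of the level sets is needed.
\item The ratio $q$ of the two sectional curvatures of the warped product solves a single equation $2s\,dq/ds=F(s,q)$, with $F$ {\em decreasing} in $q$. Uniqueness is then immediate, and $g$ and $f$ are given by quadratures which show that the soliton is smooth and complete. There are no cases to distinguish.
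\end{itemize}

The proof uses only textbook facts on geodesics and ordinary differential equations. Its last part also applies when $0<\rho<1/4$, and one additional argument yields the following statement, conjectured in~\cite[Section~6, item~(2)]{CM}.

\begin{teo}\label{ext}
The existence, uniqueness and rotational symmetry asserted in Theorem~\ref{main} also hold for $0<\rho<1/4$.
\end{teo}

Existence in this range is contained in~\cite[Theorem~4.3]{CM}. Uniqueness was proved by Andrade, Borges and Reis~\cite{ABR} for solitons which are locally conformally flat or have radially nonnegative Bach tensor.

Section~\ref{s-rect} treats rectifiability and Section~\ref{s-rot} rotational symmetry. Section~\ref{s-warp} classifies the symmetric solitons and completes the proof of Theorem~\ref{main}. Section~\ref{s-ext}, which that proof does not use, establishes Theorem~\ref{ext}. Section~\ref{s-rem} comments on the case $\rho=0$.

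\section{Rectifiability}\label{s-rect}

The next lemma is due to Catino and Mazzieri~\cite{CM}. We deduce it from identity~\eqref{ham}, which belongs to the theory of Ricci almost solitons (see~\cite{BR}, and also~\cite{mas,PRRS}).

\begin{lemma}\label{rect}
On a gradient $\rho$--Einstein soliton, $dR\wedge df=0$ and $d|\nabla f|^2\wedge df=0$. In particular, the soliton is rectifiable.
\end{lemma}

\begin{proof}
Put $\psi=\rho R+\lambda$. The trace of~\eqref{sol}, its divergence and its contraction with $\nabla f$ are
$$
R+\Delta f=n\psi\,,\qquad \tfrac12dR+d\Delta f+\Ric(\nabla f,\cdot)=d\psi\,,\qquad \Ric(\nabla f,\cdot)+\tfrac12d|\nabla f|^2=\psi\,df\,.
$$
Eliminating $\Delta f$ and $\Ric(\nabla f,\cdot)$, we find
\begin{equation}\label{ham}
d\Big(|\nabla f|^2+\big(1-2(n-1)\rho\big)R\Big)\,=\,2(\rho R+\lambda)\,df\,.
\end{equation}
Applying $d$ gives $\rho\,dR\wedge df=0$, which is the first claim. For the second, wedge~\eqref{ham} with $df$.
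\end{proof}

Away from the critical points, let $N=\pm\nabla f/|\nabla f|$, with either choice of sign. By the lemma, this unit field is dual to a closed form, so $\langle\nabla_NN,V\rangle=\langle\nabla_VN,N\rangle=0$ for all $V$. Thus the integral curves of $N$ are geodesics, a standard fact about such functions (compare~\cite{wan}). Along them, the shape operator $A=\nabla N|_{N^\perp}$ of the level sets obeys the Riccati equation
\begin{equation}\label{ricc}
A'+A^2+\Rm(\cdot,N)N\,=\,0\,.
\end{equation}

\section{Three--dimensional gradient $\rho$--Einstein solitons}\label{s-rot}

From now on $n=3$. Set $K=\frac12Rg-\Ric$. For a unit vector $e$, the number $K(e,e)$ is the sectional curvature of the plane $e^\perp$. Equation~\eqref{sol} can be written as
\begin{equation}\label{hess}
\nabla^2f\,=\,2\rho\,K+(2\rho-1)\,\Ric+\lambda g\,.
\end{equation}
Hence, under the assumptions of Theorem~\ref{main}, the Hessian of $f$ is definite: positive if $\rho\geq1/2$ and negative if $\rho<0$.

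\begin{lemma}\label{pole}
Let $(M^3,g,f)$ be a complete gradient $\rho$--Einstein soliton with $\Ric\geq0$ and $\nabla^2f$ definite. Then there is a point $O$ such that $\exp_O$ is a diffeomorphism and $f$ and $R$ are functions of $r=\mathrm{dist}(O,\cdot)$.
\end{lemma}

\begin{proof}
Let $u$ be a constant multiple of $f$ with $\nabla^2u>0$, and take $N=\nabla u/|\nabla u|$.

{\bf Step 1.} {\em Every maximal integral curve of $N$ is a geodesic half--line issuing from a critical point.} Let $\gamma:\RR\to M$ be a geodesic with $\gamma'(0)=N$. It is an integral curve of $N$ on the largest interval $I\ni0$ on which it avoids the critical points. Since $u\circ\gamma$ is convex, $I$ contains $[0,\infty)$. On $N^\perp$ we have $A=\nabla^2u/|\nabla u|$, so $H=\operatorname{tr}A$ is positive. The trace of~\eqref{ricc} gives $H'\leq-H^2/2$, that is, $(1/H)'\geq1/2$. As $1/H$ stays positive, $I$ is bounded below.

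In particular $u$ has a critical point $O$, which is a nondegenerate minimum.

{\bf Step 2.} {\em Every unit speed geodesic issuing from $O$ is an integral curve of $N$ for all positive times.} Let $B$ be a small closed normal ball about $O$, containing no other critical point and such that $\min_{\partial B}u>u(O)$. Let $x\neq O$ be so close to $O$ that $u(x)<\min_{\partial B}u$. If we follow $N$ backwards from $x$, then $u$ decreases, so we remain in $B$, and by Step~1 we arrive at $O$. The integral curve through $x$ is therefore the radial geodesic. Since $x$ can lie in any direction from $O$, the claim follows.

A unit speed geodesic from $O$ to any point $x\neq O$ thus never returns to $O$ and arrives with velocity $N(x)$. So it is unique, and hence minimizing. Consequently $O$ has empty cut locus, $\exp_O$ is a diffeomorphism and $N=\nabla r$. This shows that $f$ is radial, and so is $R$, because $dR\wedge df=0$.
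\end{proof}

\begin{teo}\label{rot}
In the situation of Lemma~\ref{pole}, the metric has the form $g=dr^2+\omega(r)^2g_{\Sp^2}$ in polar coordinates about $O$.
\end{teo}

\begin{proof}
In dimension three, a unit vector $e\perp N$ satisfies $\Ric(e,e)=\langle\Rm(e,N)N,e\rangle+K(N,N)$. Polarizing and using~\eqref{sol}, we obtain on $N^\perp$
\begin{equation}\label{curv}
\Rm(\cdot,N)N\,=\,\varphi\,\Id-f'A\,,\qquad\varphi=\rho R+\lambda-K(N,N)\,,
\end{equation}
where primes denote derivatives along $N$. Again by~\eqref{sol},
\begin{equation}\label{KNN}
K(N,N)\,=\,\big(\tfrac12-\rho\big)R-\lambda+f''\,.
\end{equation}
Hence $f'$ and $\varphi$ are smooth functions of $r\in[0,\infty)$ alone.

For orthonormal $v,w\in T_OM$, consider the Jacobi field $Y(r)=(d\exp_O)_{rv}(rw)$. It comes from a variation through integral curves of $N$, so $AY=Y'$. By~\eqref{curv}, the Jacobi equation becomes
$$
Y''-f'\,Y'+\varphi\,Y=0\,,\qquad Y(0)=0\,,\quad Y'(0)=w\,.
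$$
Therefore $Y$ is the parallel translate of $w$ multiplied by the solution $\omega$ of $\omega''-f'\omega'+\varphi\,\omega=0$ with $\omega(0)=0$ and $\omega'(0)=1$. Since $\omega$ depends on neither $v$ nor $w$, the theorem follows.
\end{proof}

\section{Rotationally symmetric steady solitons}\label{s-warp}

In this section $\lambda=0$, and $\rho<1/4$ or $\rho\geq1/2$. We set
$$
\kappa=\frac{2\rho-1}{4\rho-1}\geq0\,,\qquad u=\frac{f}{4\rho-1}\,,
$$
so that~\eqref{hess} reads
\begin{equation}\label{solu}
\nabla^2u\,=\,(1-\kappa)\,K+\kappa\,\Ric\,.
\end{equation}
For a metric $g=dr^2+\omega(r)^2g_{\Sp^2}$, the planes containing $\partial_r$ have curvature $a=-\omega''/\omega$, the plane orthogonal to $\partial_r$ has curvature $b=(1-\omega'^2)/\omega^2$, and all other sectional curvatures lie between these two. For radial $u$, equation~\eqref{solu} is equivalent to
\begin{equation}\label{sys}
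u'\,\frac{\omega'}{\omega}=a+\kappa b\,,\qquad u''=(1-\kappa)\,b+2\kappa a\,.
\end{equation}

Assume that $a$, $b$ and $\omega'$ are positive, and introduce the scale invariant quantities
$$
s=1-\omega'^2=b\,\omega^2\in(0,1)\,,\qquad q=a/b\,.
$$
Let a dot denote the operator $(\omega/\omega')\,d/dr=d/d\log\omega$. The definitions alone give
\begin{equation}\label{kin}
\dot s=2sq\,,\qquad\dot b=2b\,(q-1)\,,\qquad\Big(\frac{\omega}{\omega'}\Big)'=1+\frac{qs}{1-s}\,.
\end{equation}
The first equation in~\eqref{sys} says that $u'=(\omega/\omega')\,b\,(q+\kappa)$. Differentiating it, we get
$$
\frac{u''}{b}\,=\,\dot q+(q+\kappa)\Big(2q-1+\frac{qs}{1-s}\Big)\,.
$$
The second equation asks that this be equal to $1-\kappa+2\kappa q$. Since $\dot s=2sq>0$, we may use $s$ as the independent variable, and we conclude that~\eqref{sys} is {\em equivalent} to
\begin{align}
\frac{du}{ds}\,&=\,\frac{q+\kappa}{2q\,(1-s)}\,,\label{pot}\\
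2s\,\frac{dq}{ds}\,&=\,F(s,q):=\frac1q+1-2q-(q+\kappa)\,\frac{s}{1-s}\,.\label{ode}
\end{align}
We treat the singular point $s=0$ by the classical method of majorants, as for equations of Briot--Bouquet type. An analytic solution at a singular point is also the basis of Bryant's construction of his Ricci soliton~\cite{bry}.

\begin{lemma}\label{lem-ode}
Equation~\eqref{ode} has a smooth solution $q:[0,1)\to(0,1]$ with $q(0)=1$. Any positive solution $\tilde q$ on an interval $(0,s_0)\subset(0,1)$ which tends to $1$ as $s\to0$ agrees with $q$.
\end{lemma}

\begin{proof}
In terms of $p=1-q$ the equation is
$$
2s\,\frac{dp}{ds}+3p\,=\,(1+\kappa-p)\,\frac{s}{1-s}-\frac{p^2}{1-p}\,.
$$
Inserting $p=\sum_{j\geq1}p_js^j$ expresses $(2j+3)p_j$ as a polynomial in $p_1,\dots,p_{j-1}$. By induction $|p_j|\leq P_j$, where $P=\sum_{j\geq1}P_js^j$ is the analytic solution of
$$
P\,=\,(1+\kappa+P)\,\frac{s}{1-s}+\frac{P^2}{1-P}
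$$
provided by the implicit function theorem. So the series converges near $0$. Since $p_1=(1+\kappa)/5>0$, we have $0<q<1$ for small $s>0$. The solution cannot return to $1$, because $F(s,1)<0$. It cannot approach $0$ before $s=1$, because $F\to+\infty$ as $q\to0^+$, locally uniformly in $s\in[0,1)$. Hence it extends to $[0,1)$.

Finally, $F$ is decreasing in $q>0$, so $(q-\tilde q)^2$ is nonincreasing in $s$. It tends to $0$ as $s\to0$, and therefore vanishes.
\end{proof}

\begin{teo}\label{warp}
Let $\rho<1/4$ or $\rho\geq1/2$. Exactly one complete smooth metric $dr^2+\omega(r)^2g_{\Sp^2}$ on $\RR^3$, up to scaling, has positive sectional curvature and solves~\eqref{solu} with a radial function $u$.
\end{teo}

\begin{proof}
{\bf Uniqueness.} For such a metric $\omega'(0)=1$, and $\omega'$ never vanishes by the first equation in~\eqref{sys}. So the above reduction applies. By symmetry, all sectional curvatures at the origin are equal, and we scale $g$ to make them $1$. Then $q\to1$ and $b\to1$ as $s\to0$, so $q$ is the function of Lemma~\ref{lem-ode}. By~\eqref{kin}, $d\log b/ds=(q-1)/(sq)$ and $dr=d\omega/\omega'=\omega\,ds/(2sq\sqrt{1-s})$. As $\omega^2=s/b$, we obtain
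\begin{equation}\label{model}
b(s)=\exp\int_0^s\Big(1-\frac1{q(\sigma)}\Big)\frac{d\sigma}{\sigma}\,,\qquad g=\frac1b\,\bigg(\frac{ds^2}{4s(1-s)\,q^2}+s\,g_{\Sp^2}\bigg)\,.
\end{equation}
Since $r$ is unbounded, $s$ ranges over the whole of $[0,1)$. This determines $g$.

{\bf Existence.} Take $q$ from Lemma~\ref{lem-ode}, define $b$ and $g$ by~\eqref{model}, and define $u$ by~\eqref{pot} with $u(0)=0$. Regard $s$ as the function $|y|^2$ on the open unit ball of $\RR^3$. The Euclidean metric is $g_0=ds^2/(4s)+s\,g_{\Sp^2}$, so
$$
b\,g\,=\,g_0+\frac1{4s}\Big(\frac1{(1-s)\,q^2}-1\Big)\,ds^2\,.
$$
Because $q$ is smooth and $q(0)=1$, we see that $b$, $g$ and $u$ are smooth on the ball, the origin included.

The warping function $\omega=\sqrt{s/b}$ satisfies $d\log\omega/ds=1/(2sq)$, whence $\omega'=\sqrt{1-s}$ and $-\omega''/\omega=qb$. Thus $s$, $b$ and $q$ have their previous geometric meaning. It follows that the curvature is positive and that~\eqref{solu} holds. At the origin both statements follow by continuity, since $b(0)=q(0)=1$.

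It remains to check completeness. From $q\leq1$ we get $b\leq1$, so $u''\leq1+\kappa$ by~\eqref{sys}. On the other hand, $du/ds\geq1/(2(1-s))$ by~\eqref{pot}. Hence
$$
-\log(1-s)\,\leq\,2u\,\leq\,(1+\kappa)\,r^2\,,
$$
and $r\to\infty$ as $s\to1$.
\end{proof}

\begin{cor}\label{cigar}
For $\rho=1/2$, the metric of Theorem~\ref{warp} is asymptotic to a round cylinder.
\end{cor}

\begin{proof}
Here $\kappa=0$, so~\eqref{pot} gives $\omega'=\sqrt{1-s}=e^{-u}$. Moreover $u''=b=(1-e^{-2u})/\omega^2$ lies in $(0,1]$. Thus $u$ grows at least linearly, and $\omega$ increases to a finite limit. Each derivative of $\omega$ is $e^{-u}$ times a polynomial in $u'$, $e^{-u}$ and $1/\omega$, so it tends to $0$, because $0\leq u'\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\eqref{hess}, Lemma~\ref{pole} and Theorem~\ref{rot}, any soliton as in the statement is a rotationally symmetric metric on $\RR^3$ with radial potential. Now apply Theorem~\ref{warp} and Corollary~\ref{cigar}.
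\end{proof}

\section{Steady solitons with $0<\rho<1/4$}\label{s-ext}

In this range~\eqref{hess} no longer makes the Hessian definite. We show that the conclusion of Lemma~\ref{pole} holds nevertheless.

\begin{proof}[Proof of Theorem~\ref{ext}]
Let $(M^3,g,f)$ be complete, steady and positively curved. Take $u$ and $\kappa$ as in~\eqref{solu}, and $N=\nabla u/|\nabla u|$. It suffices to recover Step~1 of Lemma~\ref{pole} and to find a nondegenerate local minimum of $u$. Indeed, Step~2 and the proof of Theorem~\ref{rot} need nothing more, and Theorem~\ref{warp} then applies.

{\bf The integral curves of $N$.} For an orthonormal basis $e_1,e_2,e_3$, put $k_i=K(e_i,e_i)>0$. By~\eqref{solu},
\begin{equation}\label{two}
\nabla^2u(e_1,e_1)+\nabla^2u(e_2,e_2)\,=\,k_1+k_2+2\kappa k_3\,>\,0\,.
\end{equation}
In particular $u$ is not constant and $H>0$. As before, $H'\leq-H^2/2$, and each integral curve of $N$ issues from a critical point. It cannot reach a critical point at a later time. For $H$ decreases along it, so $|\nabla u|H$, which is the trace of $\nabla^2u$ on $N^\perp$, would tend to $0$, contradicting~\eqref{two} at that point. This gives Step~1.

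{\bf An umbilic point.} Let $\Sigma$ be a component of the regular part of a level set. Since $|\nabla u|$ is constant on $\Sigma$, this surface is closed in $M$, hence complete. If $e\perp N$ is a parallel unit field along an integral curve, then $h=\langle Ae,e\rangle$ satisfies $h'\leq-h^2$ by~\eqref{ricc}. A negative value of $h$ would lead to blow--up in finite forward time, so $A\geq0$. By the Gauss equation, the curvature of $\Sigma$ is at least $K(N,N)>0$. This lower bound is constant on $\Sigma$ by~\eqref{KNN}, since Lemma~\ref{rect} shows that $R$ and $f'$, and hence $f''$, are locally functions of $f$. By Bonnet--Myers and Gauss--Bonnet, $\Sigma$ is compact with positive Euler characteristic. It carries no line field, so it has an umbilic point.

{\bf A nondegenerate minimum.} Let $\gamma(t)$, $t>0$, be the integral curve through this point, issuing from the critical point $O=\gamma(0)$. By~\eqref{ricc} and the pointwise identity~\eqref{curv}, we have $A'=-A^2+f'A-\varphi\,\Id$. This equation preserves multiples of the identity, so $A=h\,\Id$ along all of $\gamma$. Since $\nabla_NN=0$, the eigenvalues of $\nabla^2u$ along $\gamma$ are $u''$, $u'h$ and $u'h$. As $t\to0$, the product $u'h$ tends to a limit $\mu$, which is positive by~\eqref{two}, while $u'\to0$. Hence $h\to\infty$, and~\eqref{ricc} gives $(1/h)'\to1$. It follows that $th\to1$ and $u''(0)=\lim u'/t=\mu$. Thus $\nabla^2u=\mu g>0$ at $O$.
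\end{proof}

\section{Concluding remarks}\label{s-rem}

The assumption $\rho\neq0$ entered only through Lemma~\ref{rect}. For $\rho=0$, that is $\kappa=1$, the metric~\eqref{model} is the Bryant soliton~\cite{bry}. By~\eqref{ham}, a rectifiable Ricci soliton satisfies both conclusions of Lemma~\ref{rect}. Our argument therefore also shows that the Bryant soliton is, up to scaling, the only complete, rectifiable, positively curved gradient steady Ricci soliton in dimension three, a result contained in~\cite{mae}. Lai's flying wings~\cite{lai} show that rectifiability cannot be dropped in that case.

\end{document}
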